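\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ol}{\mathcal O_\lambda}
\newcommand{\Dl}{\Delta_\lambda}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\title{Action variables for the Gel$'$fand-Cetlin-Molev system\\ on all coadjoint orbits of $U(n,\HH)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
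\maketitle

\begin{abstract}
Harada showed that the classical limit of a commutative subalgebra of the twisted Yangian gives a completely integrable system on the generic coadjoint orbits of $U(n,\HH)$. We determine the global structure of this system on every orbit. It is completely integrable, its fibres are connected, and a canonical homeomorphism carries its image onto the polytope of Molev's patterns. The entries of the pattern generate a torus action on a dense open set, and a regular fibre is Bohr-Sommerfeld exactly when its pattern is integral. The homeomorphism is read off from the leaf space of a quadratic differential. It is only piecewise smooth, and this is unavoidable: on generic orbits the system has monodromy as soon as $n\ge3$. We also show that the commutative algebra which quantizes the system has simple spectrum on every finite-dimensional irreducible representation of $Sp(2n,\C)$.
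\end{abstract}

\tableofcontents

\section{Introduction}

Geometric quantization attaches an irreducible representation $V(\lambda)$ to an integral coadjoint orbit $\Ol$. A completely integrable system on $\Ol$ should in turn give a basis of $V(\lambda)$, indexed by the fibres on which the action variables are integers. Guillemin and Sternberg \cite{GS} worked this out for $U(n,\C)$. Their action variables map $\Ol$ onto a polytope whose lattice points are the Gel$'$fand-Cetlin patterns.

For the compact symplectic group $U(n,\HH)$, Molev \cite{M} constructed a basis indexed by patterns, and Harada \cite{H} derived from his work the {\em Gel$'$fand-Cetlin-Molev system}. Her main theorem says that on a generic orbit its functions Poisson-commute and are independent on a dense open set. It does not concern action variables, and Hoffman and Lane \cite{HL} point out that this system has not been shown to give a torus action, a convex image, or connected fibres. We therefore ask:

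\begin{quote}
{\bf Question:} Where are Molev's patterns in Harada's integrable system?
\end{quote}

We represent $X\in\mathfrak u(n,\HH)$ by the hermitian operator $H=-iX$ on $\HH^n=\C^{2n}$, and identify the Lie algebra with its dual by $\frac12\tr(HH')$. Let $H_k=-iX_k$ be the compression of $H$ to $\HH^k$. Its eigenvalues are $\pm\lambda_{k,j}$, where $0\le\lambda_{k,1}\le\dots\le\lambda_{k,k}$ are the Thimm functions. Let $E_k:\C^2\to\HH^k$ be the inclusion of the $k$-th coordinate line. In polynomial form, Harada's system is the map $\G$ whose components are, for $1\le k\le n$, the coefficients of $P_k(z)=\prod_j(z-\lambda_{k,j}^2)$ and the functions
\[
c_{k,m}=\tr(E_k^*H_k^{2m}E_k)\quad(1\le m<k),\qquad h_k=(E_k^*H_kE_k)_{11}.
\]
Up to constant factors these are the $f_{k,m}$ and $g_{k,k}$ of \cite{H}. The components of $\G$ Poisson-commute on generic orbits \cite{H}, hence everywhere.

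A {\em pattern} is a real array $(\lambda_{k,j},\nu_{k,j})_{1\le j\le k\le n}$ such that
\begin{equation}\label{eq:pattern}
\max(\lambda_{k,j-1},\lambda_{k-1,j-1})\le\nu_{k,j}\le\min(\lambda_{k,j},\lambda_{k-1,j}),
\end{equation}
where $\lambda_{k,0}=0$ and $\lambda_{k-1,k}=\infty$. Let $\Dl$ be the polytope of patterns with top row $\lambda=(\lambda_{n,j})$. Up to a change of sign, its lattice points are Molev's patterns. Put $N=\frac12\dim\Ol$, and call a fibre of $\G$ {\em regular} if $\G|_{\Ol}$ has rank $N$ at each of its points.

\begin{theorem}\label{thm:main}
There is a continuous map $\Lambda=(\lambda_{k,j},\nu_{k,j})$ on $\mathfrak u(n,\HH)^*$, extending the Thimm functions, with the following properties on every coadjoint orbit $\Ol$, generic or not.
\begin{enumerate}
\item The maps $\Lambda$ and $\G$ have the same fibres, these fibres are connected, and $\Lambda(\Ol)=\Dl$. The system $\G$ is completely integrable on $\Ol$.
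\item Finitely many explicit hyperplanes cut $\Dl$ into open convex chambers. Over each chamber the non-constant components of $\Lambda$ are real-analytic and generate a free action of $(\R/2\pi\Z)^N$ whose orbits are the fibres. The preimages of the chambers fill an open set of full measure, and $\Lambda$ sends Liouville measure to $(2\pi)^N$ times Lebesgue measure.
\item Near any regular fibre, $\Lambda$ is a piecewise affine function of local action coordinates, with finitely many pieces whose linear parts lie in $GL(N,\Z)$. If $\lambda$ is integral, a regular fibre is Bohr-Sommerfeld if and only if its pattern is integral.
\end{enumerate}
\end{theorem}

For $U(n,\C)$ the action variables are smooth over the whole interior of the polytope, and one would like the same here. This is impossible, however $\Lambda$ is chosen.

\begin{theorem}\label{thm:monodromy}
Let $\Ol$ be generic. The system $\G$ has smooth action coordinates on the union of all its regular fibres if and only if $n\le2$.
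\end{theorem}

Finally, the system does correspond to a basis. Let $\mathbf F_k=(F_{ij})_{1\le|i|,|j|\le k}$ be the matrix of standard generators of $\mathfrak{sp}(2k,\C)$, as in \cite{M}. Let $\mathcal A\subset U(\mathfrak{sp}(2n,\C))$ be generated by the centres of the $U(\mathfrak{sp}(2k,\C))$, the $F_{kk}$, and the elements $(\mathbf F_k^{2m})_{kk}+(\mathbf F_k^{2m})_{-k,-k}$. The components of $\G$ are symbols of these generators.

\begin{theorem}\label{thm:quantum}
The commutative algebra $\mathcal A$ is diagonalizable with simple spectrum on every $V(\lambda)$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:monodromy} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:quantum} in Section~\ref{sec:quantum}. Two matters are left open. We do not compute the prequantum holonomy along singular fibres, and we do not match individual eigenvectors of $\mathcal A$ with individual patterns.

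\section{History}

\subsection{Integrable systems for $U(n,\HH)$}

Several other systems on these orbits have been studied since \cite{H}. Toric degenerations give continuous systems whose images are string polytopes. This was done for integral orbits by Harada and Kaveh \cite{HK}, and on the dual of any compact Lie algebra by Hoffman and Lane \cite{HL}, whose torus acts on a connected dense open set. The polytope $\Dl$ arises in this way in \cite{HP}. These systems are defined by gradient-Hamiltonian flows, and the constructions do not identify their fibres with those of a polynomial system.

On the polynomial side, Panyushev and Yakimova \cite{PY} proved that the Mishchenko-Fomenko systems with regular shift are complete on all orbits of a compact group. Their Gel$'$fand-Cetlin limit in type $C$ is described in \cite{MY,RZ}, and its quantization has simple spectrum by \cite{HKRW}. That limit comes from the {\em difference} of the diagonal generators of the twisted Yangian. Harada's system comes from their {\em sum}, and the results just quoted do not apply to it. A special feature of her system is that all its functions except the $h_k$ are invariant under the nonabelian group $U(1,\HH)^n$.

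\subsection{Sources of the methods}

That a quadratic differential is determined by its measured foliation goes back to Hubbard and Masur \cite{HM}. Our uniqueness argument follows Wolf's approach by harmonic maps to trees \cite{W}; see also \cite{GW}. Non-crossing arcs in a half-plane play a similar role in the work of Eremenko and Gabrielov \cite{EG}. Recovering a convex polytope by cutting a base with monodromy is an idea familiar from \cite{VN}. Lemma~\ref{lem:RH} is an instance of the factorization method of \cite{RS}, and Lemma~\ref{lem:squares} adapts Venkov's quaternionic treatment of sums of three squares. Section~\ref{sec:quantum} combines Sklyanin's Bethe ansatz \cite{Sk} with the linear system of Belliard and Slavnov \cite{BS}. For the periodic homogeneous spin chain, simplicity of the spectrum was proved in \cite{MTV}.

\section{Action variables for the Gel$'$fand-Cetlin-Molev system}\label{sec:main}

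\subsection{The construction}\label{subsec:construction}

The row $(\nu_{k,j})_j$ will depend only on $H_k$. When $k$ is fixed we write $\lambda_j=\lambda_{k,j}$, $\mu_j=\lambda_{k-1,j}$, $P=P_k$, $Q=P_{k-1}$, and drop the index $k$ from $\nu_{k,j}$, $E_k$, $h_k$. Let $J_j=[\alpha_j,\beta_j]$ be the interval allowed for $\nu_j$ in \eqref{eq:pattern}. By Cauchy interlacing,
\[
0=\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_k=\lambda_k,\qquad\{\beta_j,\alpha_{j+1}\}=\{\lambda_j,\mu_j\}.
\]

Regard $\HH$ as the real span of $SU(2)$, and write $z=x^2$ throughout. The corner of the resolvent is
\begin{equation}\label{eq:W}
W(x)=E^*(x-H_k)^{-1}E=\sum_c\frac{xg_c+B_c}{z-c^2}=\frac{xa(z)+b(z)}{P(z)}.
\end{equation}
Here $c$ runs over the distinct values of the $\lambda_j$. If $y_c$ is the component of the $k$-th basis vector in $\ker(H_k^2-c^2)$, then $g_c=|y_c|^2$ and $iB_c$ is the imaginary quaternion $y_c^*X_ky_c$. Thus $a$ is real and monic of degree $k-1$, and $b$ has traceless hermitian coefficients. The coefficient of $z^{k-1}$ in $b$ is $E^*H_kE$, whose eigenvalues are $\pm\ell$ with $\ell=|X_{kk}|\ge|h|$. Since $\det W=Q/P$, the matrix $b^2$ is the scalar
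\[
D=za^2-PQ,
\]
which is nonnegative for real $z$. The eigenvalues of $W$ are $\omega_{1,2}=(xa\pm\sqrt D)/P$. Given $P$, the $c_{k,m}$ and $a$ determine each other. So the part of $\G$ at level $k$ amounts to $(P,Q,a,h)$.

For $\im x>0$ the numerical range of $W(x)$ shows that
\[
|\omega_i|\le 1/\im x,\qquad \im\omega_i\le-\im x/(|x|+\lambda_k)^2 .
\]
Hence, with the principal logarithm,
\begin{equation}\label{eq:p}
p=\frac1\pi\log\frac{\omega_1}{\omega_2}\qquad\text{satisfies}\qquad|\im p|<1,\quad|\re p|\le\frac2\pi\log\frac{|x|+\lambda_k}{\im x}.
\end{equation}
The function $p$ is defined up to sign. Its square $q=p^2$ is holomorphic on the upper half-plane and has the same zeros as $D(x^2)$.

Let $\Omega$ be the open first quadrant. The {\em height} of a path in $\Omega$ is $\int|\im(p\,dx)|$, and $\rho(x,y)$ is the infimum of the heights of paths from $x$ to $y$. Moving upwards by $\delta$, across, and down again, we see from \eqref{eq:p} that $\rho(x,y)=O(\delta\log\frac1\delta)$ when $|x-y|\le\delta$, uniformly for bounded $x$ and $H$. So $\rho$ extends continuously to $\overline\Omega$, and $\rho(x,y)$ is upper semicontinuous in $H$. Let $(T,d)$ be the associated metric space and $f:\overline\Omega\to T$ the projection.

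By Lemma A in the Appendix, $T$ is an $\R$-tree. Moreover, near a point of $\Omega$ where $q\ne0$,
\begin{equation}\label{eq:local}
f=\iota\circ u,\qquad u=\im\int p\,dx,
\end{equation}
with $\iota$ an isometric embedding of an interval. In particular a {\em transverse} arc, one on which $\im(p\,dx)\neq0$, maps to a local geodesic and hence to a geodesic. (If $q\equiv0$, then $T$ is a point.) Put $v_0=f(0)$ and $v_j=f(\beta_j)$.

\begin{lemma}\label{lem:boundary}
The map $f$ is constant on the imaginary axis and on each $[\beta_j,\alpha_{j+1}]$, where $\alpha_{k+1}=\infty$. It is isometric on each $J_j$, and more generally on any real interval inside which $W$ is finite and $\det W<0$. Furthermore $d(v_0,v_k)=\ell$ and $T=f([0,\lambda_k])$.
\end{lemma}

\begin{proof}
On the imaginary axis $\omega_2=-\overline\omega_1$, so $p\,dx$ is real. For real $x>0$ other than the $\lambda_j,\mu_j$, the matrix $W(x)$ is hermitian, and $\det W=Q/P$ is negative exactly inside the $J_j$. Where $\det W>0$ the boundary value of $p$ is real, and where $\det W<0$ we have $|\im p|=1$. Passing to the limit from parallel segments in $\Omega$ gives the first two assertions.

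At infinity $p=\pm2\ell/(\pi x)+O(x^{-2})$. So the heights of large quarter circles tend to $\ell$, and these arcs are transverse if $\ell>0$. Hence $d(v_0,v_k)=\ell$ and $f$ is bounded.

The distance to the subtree $f([0,\lambda_k])$ is convex along geodesics. By \eqref{eq:local} its composition with $f$ is subharmonic off the finitely many zeros of $q$. This composition is bounded and vanishes on $\partial\Omega$, so it vanishes by the maximum principle.
\end{proof}

Since $|h|\le\ell$, there is a point $r\in[v_0,v_k]$ with $d(v_0,r)=(\ell+h)/2$. We call it the {\em root}, and define
\begin{equation}\label{eq:nu}
\nu_j=\text{the point of $J_j$ whose image in $T$ is nearest to }r .
\end{equation}
This completes the definition of $\Lambda$. By construction $\Lambda(H)$ is a pattern and depends only on $\G(H)$.

Put $\phi(t)=d(r,f(t))$ for $t\ge0$, and $\phi_j=d(r,v_j)$. On $J_j$ we have $\phi(t)=\phi(\nu_j)+|t-\nu_j|$. Between the $J_j$ the function $\phi$ is constant, and $\min\phi=0$. Thus the pattern determines $\phi$, continuously, and
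\begin{equation}\label{eq:phi}
2\nu_j=\alpha_j+\beta_j+\phi_{j-1}-\phi_j,\qquad h=\phi_0-\phi_k,\qquad\ell=\phi_0+\phi_k .
\end{equation}
The pattern also determines the tree.

\begin{lemma}\label{lem:coding}
For $0\le s\le t$ we have $\rho(s,t)=\phi(s)+\phi(t)-2\min_{[s,t]}\phi$.
\end{lemma}

\begin{proof}
Let $m$ be the point of $[f(s),f(t)]$ nearest to $r$, so that $\rho(s,t)=\phi(s)+\phi(t)-2d(r,m)$. Since $f([s,t])$ contains $m$, the minimum is at most $d(r,m)$. Suppose that $\phi(t')<d(r,m)$ with $s<t'<t$. Then the segments $[f(s),f(t)]$ and $[r,f(t')]$ are disjoint. A path of nearly minimal height maps into a small neighbourhood of the geodesic. So such a path from $s$ to $t$ misses such a path from $t'$ to any point of $f^{-1}(r)$. But $f^{-1}(r)$ meets every large quarter circle, and this contradicts the Jordan curve theorem.
\end{proof}

In other words, $T$ is the finite tree with contour function $\phi$; see \cite[Chapter 3]{Ev}. Each of its edges lies in exactly two of the segments
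\begin{equation}\label{eq:contour}
[v_0,v_1],\ \dots,\ [v_{k-1},v_k],\ [v_k,v_0],
\end{equation}
so its total length is $\frac12(\ell+\sum|J_j|)$.

We next describe the chambers. Each entry of a pattern in $\Dl$ ranges over an interval $[m_-,m_+]$ whose ends are $0$ or entries of the top row. Give each entry the value $m_-+\theta(m_+-m_-)$, where $\theta\in(0,1)$ increases strictly along the inequalities \eqref{eq:pattern}. Then every inequality involving a non-constant entry is strict. Hence the non-constant entries are coordinates on $\Dl$, and these inequalities are strict on the whole relative interior $\Dl^\circ$. Put
\[
w_{k,j}=\phi(\nu_j)-\phi(\nu_1)=\sum_{l<j}(\lambda_l+\mu_l-\nu_l-\nu_{l+1}).
\]
From $\Dl^\circ$ remove those hyperplanes $\lambda_{k,j}=\lambda_{k-1,j}$ and $w_{k,i}=w_{k,j}$ which do not contain $\Dl$. The components that remain are the {\em chambers}.

Consider a function on an open union of fibres in $\Lambda^{-1}(\Dl^\circ)$ which is locally an analytic function of $\G$. Call it {\em periodic} if its Hamiltonian flow is the identity at time $2\pi$ and, when $\lambda$ is integral, the same holds for the lift of the flow to the prequantum line bundle. All these flows commute, so periodic functions form an additive group. Theorem~\ref{thm:main} rests on three propositions.

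\begin{proposition}\label{prop:image}
The map $\Lambda$ is continuous, has the same fibres as $\G$, and maps $\Ol$ onto $\Dl$.
\end{proposition}

\begin{proposition}\label{prop:fibres}
Every fibre of $\G$ is connected.
\end{proposition}

\begin{proposition}\label{prop:periodic}
Over each chamber, all components of $\Lambda$ are periodic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For integral $\lambda$ the lattice points of $m\Dl$ number $\dim V(m\lambda)$ \cite{M}. Letting $m\to\infty$ in the Riemann-Roch formula gives
\begin{equation}\label{eq:vol}
\dim\Dl=N,\qquad\vol\Ol=(2\pi)^N\vol\Dl .
\end{equation}
By homogeneity and continuity on each open face of the Weyl chamber, this holds for all $\lambda$.

By Proposition~\ref{prop:image} and compactness, the semialgebraic set $\G(\Ol)$ is homeomorphic to $\Dl$, so it has dimension $N$. Hence $\G$ has rank $N$ off a proper analytic subset of $\Ol$. Together with Proposition~\ref{prop:fibres} this proves (1). By Sard's theorem the regular fibres fill an open set of full measure.

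A regular fibre is a Lagrangian torus. Let $Y=(Y_1,\dots,Y_N)$ be action coordinates near it, and let $V$ be a small ball around its pattern. For each chamber $C$ the set $V\cap C$ is convex. Over it, Proposition~\ref{prop:periodic} gives
\[
\Lambda=M_CY+y_C
\]
for the non-constant entries, with an integer matrix $M_C$ and a constant vector $y_C$. Since $\Lambda$ separates fibres, $\det M_C\ne0$. The formula persists on the closure of $V\cap C$ in $V$, so the walls lie in finitely many hyperplanes in the coordinates $Y$. Therefore the preimages of the chambers have full measure. Liouville measure is sent to $(2\pi)^N|\det M_C|^{-1}d\Lambda$ on the set of regular values. By \eqref{eq:vol} this set has full measure in $\Dl$, and $|\det M_C|=1$ always.

Thus $\Lambda$ generates an effective action of an $N$-torus on the connected manifold $\Lambda^{-1}(C)$. By the local normal form \cite{De}, each orbit is isolated in its fibre, so it is the whole fibre. By properness, a neighbourhood of the orbit then maps onto a neighbourhood of its image in $C$. In the normal form this happens only if the stabilizer is trivial. This proves (2) and the first part of (3).

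If $\lambda$ is integral, choose the additive constants in $Y$ so that the lifted flows have period $2\pi$. A nearby fibre is then Bohr-Sommerfeld exactly when $Y\in\Z^N$. Proposition~\ref{prop:periodic} gives $y_C\in\Z^N$, so this is equivalent to the integrality of $\Lambda$.
\end{proof}

\subsection{The image}

Proposition~\ref{prop:image} is proved in three steps.

\begin{lemma}\label{lem:injective}
$\Lambda(H)$ determines $\G(H)$.
\end{lemma}

\begin{proof}
Take two matrices with the same pattern, and fix $k$. They have the same $P$, $Q$ and, by \eqref{eq:phi}, the same $h$. By Lemmas~\ref{lem:boundary} and~\ref{lem:coding} we may identify their trees so that the projections $f,f'$ agree on $\partial\Omega$. For two geodesics $\iota,\iota'$ in a tree, $d(\iota(s),\iota'(s'))$ is a convex function of $(s,s')$. So by \eqref{eq:local} the bounded function $d(f,f')$ is subharmonic off a finite set. It vanishes on $\partial\Omega$, hence everywhere. Now \eqref{eq:local} gives $du=\pm du'$, so $q=q'$. Finally $\cosh^2(\pi p/2)=za^2/(PQ)$, which determines the monic polynomial $a$.
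\end{proof}

\begin{lemma}\label{lem:continuous}
$\Lambda$ is continuous, and $\rho(x,y)$ is continuous in $(H,x,y)$.
\end{lemma}

\begin{proof}
Let $H^{(m)}\to H$, and pass to a subsequence with $\nu^{(m)}\to\nu^*$. Let $\phi^*$, $\rho^*$ and $T^*$ be the contour function, the pseudometric on $[0,\infty)$ and the tree defined by $\nu^*$. By Lemma~\ref{lem:coding}, $\rho^{(m)}\to\rho^*$ on $[0,\infty)$, and upper semicontinuity gives $\rho^*\le\rho$. So there is a $1$-Lipschitz surjection $T\to T^*$. By \eqref{eq:phi} and the continuity of $\ell$, both trees have total length $\frac12(\ell+\sum|J_j|)$. The surjection therefore shortens no arc. Nor can it identify two points, since the arc between them would become a loop in a tree and length would be lost. Hence it is an isometry. It preserves the roots because $h$ is continuous. Thus $\nu^*=\nu$.

For $x\in\overline\Omega$ choose a real $s$ with $\rho(x,s)=0$. Then $\rho^{(m)}(x,s)\to0$ by upper semicontinuity. So $\rho^{(m)}\to\rho$ everywhere, and the convergence is locally uniform by equicontinuity.
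\end{proof}

Now fix a generic row $0<\lambda_1<\dots<\lambda_k$. In \eqref{eq:W} the $B_c$ are then arbitrary traceless hermitian matrices subject to $\|B_c\|=cg_c$ and $\sum g_c=1$. So, up to a positive factor, $b$ is an arbitrary nonzero polynomial of degree less than $k$. A nonnegative real polynomial is a sum of two squares. Hence, up to a positive factor, $D$ is an arbitrary nonzero nonnegative polynomial of degree at most $2k-2$. Its coefficient of $z^{2k-2}$ is $\ell^2$, and $h$ is arbitrary in $[-\ell,\ell]$. The formula $D(c^2)=(cg_cP'(c^2))^2$ fixes the factor, and shows that $D$ determines $a$ and $Q$.

We may therefore identify the compact set $\mathcal B$ of values of $(Q,a,h)$ with the set of these normalized pairs $(D,h)$. The subset $\mathcal B^\circ$ where $D>0$ on $\R$ and $|h|<\ell$ is a nonempty manifold of dimension $2k-1$. Let $\Delta'$ be the $(2k-1)$-dimensional polytope of the pairs of rows $(\nu,\mu)$ allowed by \eqref{eq:pattern}.

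\begin{lemma}\label{lem:onto}
The map $(\nu,\mu):\mathcal B\to\Delta'$ is a homeomorphism, and takes $\mathcal B^\circ$ onto the interior of $\Delta'$.
\end{lemma}

\begin{proof}
The two preceding proofs show that the map is continuous and injective. Its image is closed, and the image of $\mathcal B^\circ$ is open in $\R^{2k-1}$ by invariance of domain. Since the interior of $\Delta'$ is connected, it suffices to show that a point of $\mathcal B$ mapping to the interior lies in $\mathcal B^\circ$.

At such a point every $\nu_j$ is interior to $J_j$. Hence $\phi_0,\phi_k>0$, which means $|h|<\ell$. Also, by Lemma~\ref{lem:coding}, each $v_j$ is an endpoint of $T$. Suppose that $D$ has a real zero $x_0^2$, with $x_0\in\partial\Omega$. Then $b(x_0^2)=0$, and $x_0\ne0$ because $D(0)=-P(0)Q(0)\ne0$.

If $x_0=\lambda_j$, then $g_{\lambda_j}=0$ and $W$ is finite at $x_0$. This forces $j<k$ and $\mu_j=\lambda_j$, and then $\det W<0$ inside $J_j\cup J_{j+1}$. By Lemma~\ref{lem:boundary}, $v_j$ is not an endpoint, a contradiction.

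Otherwise $W(x_0)$ is a scalar, nonzero because $Q$ has simple roots. So $f(x_0)$ is some $v_j$. The function $q$ is holomorphic near $x_0$ and vanishes there to order at least two, because $D\ge0$ on $\R$. At least four horizontal trajectories of $q\,dx^2$ leave $x_0$ at equal angles, so one of them enters $\Omega$. It maps to $v_j$, and \eqref{eq:local} shows again that $v_j$ is not an endpoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
Only surjectivity remains. Take a pattern in which all inequalities are strict. By induction on $n$, its rows from $(\lambda_{n-1,j})$ downwards are realized by some $H'$. By Lemma~\ref{lem:onto}, its top three rows are realized by some $H$. Conjugating $H$ by $U(n-1,\HH)$, we arrange that $H_{n-1}=H'$. Such patterns are dense in the cone of all patterns, and $\Lambda$ is continuous and proper on $\mathfrak u(n,\HH)^*$. So every pattern is attained.
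\end{proof}

\subsection{The fibres}

\begin{lemma}\label{lem:squares}
Let $D\in\R[z]$ be nonnegative. The compact set $R_D$ of polynomials $b$ with traceless hermitian $2\times2$ coefficients and $b^2=D$ is connected.
\end{lemma}

\begin{proof}
We may assume $D\ne0$. Let $b\in R_D$, let $\zeta\notin\R$, and let $L\subset\C^2$ be a line preserved by $b(\zeta)$. Then $b(\bar\zeta)=b(\zeta)^*$ preserves $L^\perp$. Let $s\in\HH$ act by $\zeta$ on $L$ and by $\bar\zeta$ on $L^\perp$. In a basis adapted to $L\oplus L^\perp$ one sees that
\[
b^{\zeta,L}=(z-s)\,b\,(z-s)^{-1}
\]
has no poles. It is hermitian for real $z$, so it lies in $R_D$.

We claim that $b^{\zeta,L}$ lies in the component of $b$. Let $b_0$ be $b$ divided by the greatest common divisor of its entries. If $b(\zeta)=0$, first move $L$ to an eigenline of $b_0(\zeta)$. Then move $\zeta$ vertically away from the real axis to infinity, following an eigenline of $b_0(\zeta)$ continuously. The quaternion $(z-s)/|\zeta|$ accumulates at constants in $SU(2)$. So the resulting path in $R_D$ accumulates on the $SU(2)$-orbit of $b$, which proves the claim.

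Now let $b,b'\in R_D$. After conjugating $b'$ we may assume $b'\ne-b$. Then $g=i(b+b')$ is a nonzero element of $\HH[z]$ with $gb=b'g$. We show by induction on $\deg g$ that any such $g$ forces $b$ and $b'$ into one component. This is clear if $g$ is constant, and real polynomial factors of $g$ may be cancelled. In the remaining case $\det g$ has a root $\zeta$, and $g(\zeta)\ne0$. So $\zeta\notin\R$, and $L=\ker g(\zeta)$ is a line preserved by $b(\zeta)$. Divide: $g=g_1(z-s)+g_0$ with $g_0\in\HH$. The quaternion $g_0$ kills $L$, so it is zero. Thus $g_1b^{\zeta,L}=b'g_1$, and $\deg g_1<\deg g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibres}]
Let $Z$ be the nonempty compact set of all $H_k$ with given $(P,Q,a,h)$. Let $R_{D,h}\subset R_D$ be the subset where the coefficient of $z^{k-1}$ has upper left entry $h$. This subset is connected. Indeed it equals $R_D$ if $\ell=0$. If $\ell>0$, that coefficient makes $R_D$ an $SU(2)$-equivariant bundle over a $2$-sphere. Its fibres are connected because the sphere is simply connected, and $R_{D,h}$ is the preimage of a circle or a point.

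The map $H_k\mapsto b$ takes $Z$ onto $R_{D,h}$. To see this, fix one $H_k\in Z$ and let $b'\in R_{D,h}$. For real $z$ we have $\|b'(z)\|=\|b(z)\|$. So $b'/P$ has simple poles, with residues $B'_c$ conjugate under $SU(2)$ to the $B_c$. Multiplying each $y_c$ on the right by a suitable unit quaternion replaces $B_c$ by $B'_c$. An element of $U(k,\HH)$ then moves the new unit vector $\sum y_c$ to the $k$-th basis vector. The resulting conjugate of $H_k$ has the data $P,a,b'$, and so lies in $Z$.

The fibres of $Z\to R_{D,h}$ are $U(k-1,\HH)$-orbits. Indeed $W$ determines the Gram matrix of the images of the $k$-th basis vector under the powers of $X_k$, and $P$ then determines the spectrum on their orthogonal complement. Hence $Z$ is connected.

The map $H_k\mapsto H_{k-1}$ makes $Z$ a bundle over a coadjoint orbit. That orbit is simply connected, so the fibres of the bundle are connected. Thus a fibre of $\G$ for $U(k,\HH)$ maps onto a fibre for $U(k-1,\HH)$ with connected fibres. We conclude by compactness and induction.
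\end{proof}

\subsection{The torus action}\label{subsec:torus}

We first show that periods of a spectral curve generate closed flows. For a function on all hermitian $2k\times2k$ matrices, let $\nabla$ be its gradient with respect to $\tr(HH')$. Put $A=EE^*$ and consider the curve
\[
\det(x-H_k-\zeta A)=\det(x-H_k)\det(1-\zeta W(x))=0 .
\]
Its branches are $\zeta=1/\omega_i(x)$. Let $c$ be a finite union of closed paths on it, along which $\zeta\ne0$ and $x$ is a simple eigenvalue of $H_k+\zeta A$, with spectral projector $\Pi$. The period
\[
I_c=\frac1{2\pi i}\oint_c x\,\frac{d\zeta}\zeta
\]
is analytic on nearby hermitian matrices and homogeneous of degree one. It is unchanged by small deformations of $c$.

\begin{lemma}\label{lem:RH}
Suppose that $H_k(t)$, $0\le t\le2\pi$, has constant spectral curve and solves $\dot H_k=i[\nabla I_c,H_k]$. Then the solution of $\dot g=i(\nabla I_c)g$, $g(0)=1$, satisfies $g(2\pi)=1$.
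\end{lemma}

\begin{proof}
We may assume that $\zeta(c)$ is smooth and immersed, with finitely many crossings. Put
\[
K(\eta)=\frac1{2\pi i}\oint_c\frac{\Pi\,d\zeta}{\zeta-\eta}.
\]
This function is bounded and holomorphic off $\zeta(c)$, vanishes at infinity, and has the jump $K_+-K_-=\Pi$. First-order perturbation theory gives $K(0)=\nabla I_c$. Since $[\Pi,H_k+\eta A]=(\eta-\zeta)[\Pi,A]$, the commutator $[K(\eta),H_k+\eta A]$ does not depend on $\eta$. Hence the solution of $\dot g(t,\eta)=iK(\eta)g(t,\eta)$, $g(0,\eta)=1$, conjugates $H_k(0)+\eta A$ to $H_k(t)+\eta A$. Its boundary values therefore conjugate $\Pi(0)$ to $\Pi(t)$. It follows that $g_+=g_-\exp(it\Pi(0))$, because both sides solve the same equation. At $t=2\pi$ the jump disappears, so $g(2\pi,\eta)=1$ by Liouville's theorem.
\end{proof}

The space $\mathfrak u(k,\HH)^*$ is the fixed set of the involution $\sigma(H_k)=-\mathbf jH_k\mathbf j^{-1}$, where $\mathbf j$ is the quaternionic structure. The gradient on it with respect to $\frac12\tr$ is $\grad G=\nabla(G+G\circ\sigma)$. The flow of $G(H_k)$ on $\Ol$ is conjugation by the solution of $\dot g=i(\grad G)g$, $g(0)=1$. Suppose that $G$ is homogeneous of degree one. Then at each point it has the $1$-jet of a linear function, so the lifted flow is also the action of $g(t)$. An element of $U(n,\HH)$ which is the identity on the range of $H$ lies in the compact symplectic group of $\ker H$, which has no nontrivial characters. It therefore fixes $H$ and the prequantum fibre over $H$. So to check periodicity {\em it suffices to show that $g(2\pi)$ is the identity on the range of $H$.}

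Over $\Dl^\circ$ the rank of $H_k$ is constant. It therefore takes its generic value on $\Ol$, which is $\min(2k,\operatorname{rank}H)$. Counting dimensions in the inclusion $\ker H\cap\HH^k\subset\ker H_k$, we get
\begin{equation}\label{eq:kernel}
\ker H_k=\ker H\cap\HH^k\quad\text{for all }k .
\end{equation}

\begin{lemma}\label{lem:periods}
Over $\Dl^\circ$, write $G\equiv G'$ if $\frac12(G-G')$ is periodic.
\begin{enumerate}
\item The Thimm functions are periodic, and $h\equiv\sum\lambda_j+\sum\mu_j$.
\item Let $t>0$ lie outside the $J_j$. Let $\gamma$ be a path through $\Omega$ from $t$ to the positive imaginary axis, on which $D(x^2)\ne0$, with a continuous branch of $p$. Then
\[
\im\int_\gamma p\,dx\ \equiv\ \sum_{\lambda_j<t}\lambda_j+\sum_{\mu_j<t}\mu_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A constant Thimm function is $0$ or an entry of the top row. A non-constant one is a simple positive eigenvalue, and its gradient is a difference of two orthogonal projectors, constant along the flow. Both kinds are periodic. The flows of $\frac12h$, $\frac12\sum\mu_j$ and $\frac12\sum\lambda_j$ have $g(2\pi)=-1$ on the ranges of $E$, $H_{k-1}$ and $H_k$ respectively, and $g(2\pi)=1$ on the orthogonal complements. By \eqref{eq:kernel} the product of these three elements is the identity on the range of $H$.

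(2) The path $\gamma$ and its reflections in the two axes form a loop $\Gamma$ which winds once around $(-t,t)$. The eigenvalues of $W$ are real at $t$ and satisfy $\omega_2=-\overline\omega_1$ on the imaginary axis. So they continue to single-valued functions along $\Gamma$, with
\[
\omega_i(\bar x)=\overline{\omega_i(x)},\qquad\omega_1(-x)=-\omega_2(x).
\]
For nearby hermitian matrices put $I_i=-\frac1{2\pi i}\oint_\Gamma x\,d\log\omega_i$. These are periods $I_c$, as we see by moving $\Gamma$ off the critical points of the $\omega_i$. The eigenvalues of $W(x)$ for $\sigma(H_k)$ are the negatives of those of $W(-x)$ for $H_k$. Hence $I_1\circ\sigma=-I_2$.

Take $\eps>0$ smaller than $t$ and than all positive $\lambda_j,\mu_j$. Let $\Sigma_+$, $\Sigma_0$, $\Sigma_-$ be the sum of the eigenvalues of $H_k$ minus the sum of those of $H_{k-1}$, taken in $(\eps,t)$, $(-\eps,\eps)$, $(-t,-\eps)$ respectively. We have $\omega_1\omega_2=\det(x-H_{k-1})/\det(x-H_k)$. So by the residue theorem $\Sigma_+$ is also a period, and
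\[
I_1+I_2=\Sigma_++\Sigma_0+\Sigma_-,\qquad\Sigma_+\circ\sigma=-\Sigma_- .
\]
On $\mathfrak u(k,\HH)^*$ we have $I_2=-I_1$, and integration by parts gives
\[
2I_1=I_1-I_2=\frac1{2i}\oint_\Gamma p\,dx=2\im\int_\gamma p\,dx .
\]
By (1) it remains to show that $G=\frac12(I_1-\Sigma_+)$ is periodic. The relations above give
\[
G+G\circ\sigma=(I_1-\Sigma_+)-\tfrac12\Sigma_0 .
\]
The first term is a period $I_c$. The gradient $\nabla\Sigma_0$ is the difference of the projectors onto $\ker H_k$ and $\ker H_{k-1}$. By \eqref{eq:kernel} it commutes with $H$ and kills its range. So the flow of $G$ solves the equation of Lemma~\ref{lem:RH}, and on the range of $H$ its $g(t)$ agrees with the $g(t)$ of that lemma. The flow preserves $\G$, and hence the spectral curve. Lemma~\ref{lem:RH} now finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Fix a chamber and a level $k$. Call $J_j$ {\em long} if it is not a point. Over the chamber this happens exactly when $\nu_j$ is non-constant, and then $\nu_j$ is interior to $J_j$. We may assume that some $J_j$ is long.

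If $J_j$ is long and $j<k$, one can decrease $\mu_j$ and refill the lower rows of the pattern. So the hyperplane $\lambda_j=\mu_j$ has been removed, and $\beta_j<\alpha_{j+1}$. Likewise, since $\nu_j$ can be varied alone, the values $\phi(\nu_j)$ for long intervals are distinct. By Lemma~\ref{lem:coding}, the endpoints of $T$ are the $v_j$. The root is $f(\nu_{j_0})$ for a fixed long $J_{j_0}$. The branch points are the $f(\nu_j)$ for the other long intervals, and they are trivalent. Also $\ell>0$.

Put $S_j=|J_1|+\dots+|J_j|$. We claim that
\begin{equation}\label{eq:parity}
d(v_i,v_j)\equiv S_i+S_j .
\end{equation}
This is trivial if $v_i=v_j$. Otherwise fix $H$, and choose $t_i,t_j\in\partial\Omega$ mapping to $v_i,v_j$, at which $D(x^2)\neq0$. We take a point of the positive imaginary axis for the endpoint $v_0$, and a real point outside the $J_l$ for any other endpoint.

Let $v$ be a branch point on $[v_i,v_j]$. Each of the three edges at $v$ lies in two of the segments \eqref{eq:contour}, and a segment through $v$ contains two of these edges. So every pair of edges at $v$ lies in one of the segments. Take a short piece of a line just above the corresponding $J_l$, or of a large quarter circle. This gives a transverse arc in $\Omega$ which maps onto a small neighbourhood of $v$ in $[v_i,v_j]$. Join $t_i$, these arcs in order, and $t_j$ by paths of nearly minimal height which avoid the zeros of $q$. The images of the joining paths contain no branch point. Call the whole path $\gamma$.

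By \eqref{eq:local} the function $d(v_i,f(x))$ has the form $\pm u+\text{const}$ near each interior point of $\gamma$. Indeed it could have a corner only over a branch point, and there it is monotone along the transverse arc. Hence
\[
d(v_i,v_j)=\im\int_\gamma p\,dx
\]
for a continuous branch of $p$. The same path works for all nearby matrices over the chamber. For by Lemma~\ref{lem:continuous} the joining paths still avoid the branch points, and each transverse arc still starts nearer to $v_i$ than its branch point and ends farther away. If one end of $\gamma$ is imaginary, \eqref{eq:parity} now follows from Lemma~\ref{lem:periods}. If both ends are real, we apply that lemma to a path from the imaginary axis to $t_i$ and to its continuation by $\gamma$, and subtract.

In particular $\ell\equiv S_k\equiv h$. The root lies on $[v_0,v_j]$ if $j\ge j_0$, and on $[v_j,v_k]$ if $j<j_0$. Accordingly $\phi_j-\phi_0$ equals $d(v_0,v_j)-\ell-h$ or $d(v_j,v_k)-\ell$. In both cases $\phi_j-\phi_0\equiv S_j$. By \eqref{eq:phi},
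\[
2(\nu_j-\alpha_j)=(S_j-S_{j-1})-(\phi_j-\phi_{j-1})\equiv0,
\]
so $\nu_j$ is periodic.
\end{proof}

\subsection{The monodromy}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
Let $\widehat D_k$ be the monic multiple of the polynomial $D$ at level $k$, and put $\ell_k=|X_{kk}|$. By Lemma~\ref{lem:onto} the fibres over $\Dl^\circ$ are parametrized by the $n^2$ real parameters $(\widehat D_k,h_k/\ell_k)_{k\le n}$. Here $\widehat D_k$ is any positive monic polynomial of degree $2k-2$, and $h_k/\ell_k$ is any number in $(-1,1)$. The parameters are smooth functions of $\G$.

If all $\widehat D_k$ are squarefree, the fibre is regular. Indeed, at level $n$ all $g_c$ are positive, so the map from $H$ to the ray through $b$ is a submersion. The three real components of $b$ have no common zero on the Riemann sphere, so $b\mapsto b^2$ is a submersion. The action of $U(1,\HH)$ on the last coordinate varies $h_n$ and fixes $D$. The action of $U(n-1,\HH)$ fixes the data at level $n$ and, by induction, varies all lower parameters independently.

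For $n\le2$ every $\widehat D_k$ is squarefree. Regular values lie in $\Dl^\circ$ by invariance of domain, so they form exactly the convex set $\Dl^\circ$. Global action coordinates therefore exist \cite{Du}.

Let $n\ge3$. Fix $x_0\in\Omega$, put $z_0=x_0^2$, and take
\[
\widehat D_n=\big((z-z_0)^2-s\big)\big((z-\bar z_0)^2-\bar s\big)D_0(z),
\]
with $D_0$ positive, squarefree and nonzero at $z_0$. Keep the other parameters fixed and generic. As $s$ goes around a small circle about $0$, we obtain a loop of regular fibres. Let $\gamma$ be a path as in Lemma~\ref{lem:periods} which passes once between the two zeros of $q$ near $x_0$. The function $\im\int_\gamma p\,dx$ is periodic, and remains so when continued around the loop. By the Picard-Lefschetz formula it returns changed by $\pm\im\oint p\,dx$, taken over a small circle enclosing the two zeros. Near $x_0$ we have $p\,dx=\chi\sqrt{(z-z_0)^2-s}\,dz$, where $\chi$ is holomorphic in $z$, smooth in $s$ and nonzero. So the change is $\im(c_0s)+O(|s|^2)$ with $c_0\ne0$, and it is not constant. If there were global action coordinates, the differential of a periodic function would be a locally constant combination of their differentials, and would return to itself.
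\end{proof}

\subsection{Interpretation on the reduced spaces}

The row $(\nu_{n,j})$ is invariant under $U(n-1,\HH)$, so it descends to the reduced spaces. Proposition~\ref{prop:image}, the connectedness of the set $Z$ in the proof of Proposition~\ref{prop:fibres}, and \eqref{eq:phi} give the following.

\begin{corollary}
Whenever $\Ol/\!/_{\mu}\,U(n-1,\HH)$ is nonempty, the row $(\nu_{n,j})$ maps it onto the box $J_1\times\dots\times J_n$ with connected fibres. For every $k$,
\[
h_k=2\sum_j\nu_{k,j}-\sum_j\lambda_{k,j}-\sum_j\lambda_{k-1,j},\qquad|X_{kk}|=2\big(\nu_{k,1}-\min_jw_{k,j}\big)-h_k .
\]
\end{corollary}

The box corresponds to Molev's description of the multiplicity space as a tensor product of $\mathfrak{sl}(2,\C)$-modules of dimensions $|J_j|+1$. The first formula is his formula for the weight of a basis vector \cite[Theorem 1.1]{M}. The second is a continuous form of the Clebsch-Gordan rule for this tensor product. With Theorem~\ref{thm:main}(2), it gives the joint law of $|X_{11}|,\dots,|X_{nn}|$ on any orbit as a piecewise linear image of the uniform measure on $\Dl$.

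\section{The quantum system}\label{sec:quantum}

We use the following facts about the twisted Yangian $Y^-(2)$, with generating matrix $S(u)=(s_{ij}(u))_{i,j=\pm n}$; see \cite[Sections 3--5]{M} and \cite[Propositions 4.14 and 4.15]{MO}. There is a homomorphism from $Y^-(2)$ to the centralizer of $\mathfrak{sp}(2n-2,\C)$ in $U(\mathfrak{sp}(2n,\C))$, given by
\begin{equation}\label{eq:Psi}
s_{ij}(u)\mapsto\chi(u)\Big[\big(1-\mathbf F_n/(u+n+\tfrac12)\big)^{-1}\Big]_{ij}.
\end{equation}
Here $\chi(u)=1+O(u^{-2})$ is central and acts on $V(\lambda)$ as a rational function. Each multiplicity space $V(\lambda)^+_\mu$ contains an eigenvector $\xi$ of $s_{nn}(u)$, and is spanned by the vectors $s_{n,-n}(u_1)\cdots s_{n,-n}(u_l)\xi$. The operators $s_{n,-n}(u)$ commute with one another, and so do the operators $t(u)=\tr S(u)$ \cite{Sk,H}.

Put $\mathsf a(u)=(u-\frac12)s_{nn}(u)$ and $\mathsf b(u)=(u-\frac12)s_{n,-n}(u)$. The symmetry relation \cite[(3.9)]{M} says that $\mathsf b$ is even and that $t(u)=(\mathsf a(u)-\mathsf a(-u))/u$. With it, the relation \cite[(3.8)]{M} for $[s_{n,-n}(u),s_{nn}(v)]$ becomes
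\begin{equation}\label{eq:exchange}
\mathsf a(v)\mathsf b(u)=\frac{(v+1)^2-u^2}{v^2-u^2}\,\mathsf b(u)\mathsf a(v)+\sum_{w=\pm u}\frac{2w+1}{2w(w-v)}\,\mathsf b(v)\mathsf a(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Since $t(u)$ is even, \eqref{eq:Psi} shows that its coefficients generate the same algebra over the centre as the elements $(\mathbf F_n^{2m})_{nn}+(\mathbf F_n^{2m})_{-n,-n}$. These elements commute with $\mathfrak{sp}(2n-2,\C)\oplus\mathfrak{sp}(2,\C)$, and they are self-adjoint because $F_{ij}^*=F_{ji}$. So $\mathcal A$ is commutative and diagonalizable. The centre of $U(\mathfrak{sp}(2n-2,\C))$ separates the weights $\mu$. By induction on $n$, it thus suffices to show that $t(u)$ has simple spectrum on each eigenspace of $F_{nn}$ in $V(\lambda)^+_\mu$.

Write $F_{nn}\xi=-d\xi$ and $\mathsf a(u)\xi=\kappa(u)\xi$, so that $\kappa(u)=u-d-\frac12+O(u^{-1})$. Consider the eigenvalue $2l-d$ of $F_{nn}$. By the $\mathfrak{sp}(2,\C)$-symmetry we may assume $2l\le d$. For variables $u_0,\dots,u_l$ put
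\[
R_j(w)=\prod_{i\ne j}(w^2-u_i^2),\qquad\xi_j=\prod_{i\ne j}\mathsf b(u_i)\,\xi .
\]
The values of $\xi_0$ span the eigenspace. Induction on $l$ using \eqref{eq:exchange} gives
\[
\mathsf a(u_0)\xi_0=\frac{\kappa(u_0)R_0(u_0+1)}{R_0(u_0)}\,\xi_0+\sum_{j=1}^l\sum_{w=\pm u_j}\frac{\kappa(w)R_0(w+1)}{(w-u_0)R_0'(w)}\,\xi_j .
\]
The inductive step is the partial fraction expansion in $w$ of $\frac{(w+1)^2-u^2}{(w^2-u^2)(w-u_0)}$. Hence
\[
t(u_0)\xi_0=\sum_{j=0}^l\frac{(\mathcal LR_0)(u_j)}{R_j(u_j)}\,\xi_j,\qquad(\mathcal LR)(w)=\frac{\kappa(w)R(w+1)-\kappa(-w)R(w-1)}{w}.
\]

Let $\eta$ be a nonzero linear form on the eigenspace with $\eta\circ t(u)=\tau(u)\eta$. Then
\begin{equation}\label{eq:linear}
\sum_{j=0}^l(\mathcal LR-\tau R)(u_j)\,\frac{\eta(\xi_j)}{R_j(u_j)}=0
\end{equation}
for $R=R_0$. By symmetry this holds for every $R_i$, and so for every even polynomial $R$ of degree at most $2l$. Since $\tau=2+O(w^{-2})$, expansion at infinity gives
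\[
(\mathcal L-\tau)w^{2m}=\big(4m(m-d-1)+c\big)w^{2m-2}+\text{lower terms},
\]
with $c$ independent of $m$. The displayed coefficient is strictly decreasing for $0\le m\le l\le d/2$, so it vanishes at most once. Hence at least $l$ of these $l+1$ functions are linearly independent. The system \eqref{eq:linear} therefore has rank at least $l$ over $\C(u_0,\dots,u_l)$.

If $\eta'$ is another form with eigenvalue $\tau$, it follows that $\eta'(\xi_j)/\eta(\xi_j)$ does not depend on $j$. The $j$-th ratio does not involve $u_j$, so the common value is a constant. Thus $\eta'$ is a multiple of $\eta$.
\end{proof}

\section*{Appendix: On the leaf space of a quadratic differential}
\addcontentsline{toc}{section}{Appendix: On the leaf space of a quadratic differential}

The following fact is standard for universal covers of closed surfaces \cite{W}. We prove it for the quadrant, in the notation of Section~\ref{subsec:construction}.

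\begin{lemmaA}
Suppose $q\not\equiv0$. Then $T$ is an $\R$-tree, and $\rho(x,y)=|u(x)-u(y)|$ near any point of $\Omega$ where $q\ne0$.
\end{lemmaA}

\begin{proof}
By a {\em leaf} we mean a horizontal trajectory of $q\,dx^2$ in $\Omega$ which does not end at a zero in $\Omega$. This excludes only finitely many trajectories. Since $\Omega$ is simply connected, a horizontal trajectory meets a vertical arc at most once, and a leaf is a cross-cut, dividing $\Omega$ in two \cite[\S\S14--15]{St}. So the heights of vertical arcs define a measure on the set of leaves. Let $m(x,y)$ be the measure of the leaves which separate $x$ from $y$. Then $m\le\rho$, with equality if $x$ and $y$ lie on one vertical arc. This gives the local formula.

To prove that $m=\rho$ in general, join $x$ to $y$ by a chain of horizontal and vertical arcs avoiding the zeros. We use induction on the number of vertical arcs, and may assume that the chain starts with a vertical arc $[x,x']$. Among the leaves through this arc, those which separate $x$ from $y$ pass through an initial piece $[x,x'']$. Hence $m(x,y)=\rho(x,x'')+m(x'',y)$. If $x''=x'$, we are done by induction. Otherwise the leaves just beyond $x''$ separate $x'$ from $y$. So for each $\eps>0$ the rest of the chain contains a point $x_1$ with $\rho(x'',x_1)<\eps$. Induction applied to $x_1$ gives $\rho(x'',y)\le m(x'',y)+2\eps$, as required.

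Disjoint cross-cuts cannot split four points into pairs in two different ways. So the two largest of the sums $\rho(x_1,x_2)+\rho(x_3,x_4)$, $\rho(x_1,x_3)+\rho(x_2,x_4)$, $\rho(x_1,x_4)+\rho(x_2,x_3)$ are equal. This four-point condition extends to $\overline\Omega$ by continuity, and a connected metric space which satisfies it is an $\R$-tree \cite[Chapter 3]{Ev}.
\end{proof}

\end{document}
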